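\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{strat}[theorem]{Strategy}
\numberwithin{equation}{section}

\newcommand{\LG}{\mathcal{LG}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\cut}{\,|\,}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{The cut of matrix factorisations as a Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murfet's cut operation replaces the infinite rank composite $Y \otimes X$ of two matrix factorisations by a finite rank factorisation with a Clifford action. His main theorem identifies the cut with the tensor product of $Y \otimes X$ and the spinor representation. We give a short proof. We write down the Clifford generators on a Koszul complex, where they visibly generate everything freely from $Y \otimes X$. The argument needs no completion, flat connection or exponential, and works over any commutative ring.
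\end{abstract}

\tableofcontents

\section{Introduction}

In the bicategory $\LG_k$ of Landau-Ginzburg models \cite{CM}, a matrix factorisation $X$ of $V(y) - W(x)$ is a $1$-morphism $W \lto V$. Its composite with a factorisation $Y$ of $U(z) - V(y)$ is the tensor product $Y \otimes X$ over $k[y]$, which has infinite rank over $k[x,z]$. Dyckerhoff and Murfet \cite{DM} recovered this composite from an idempotent on a finite rank factorisation. Murfet \cite{Cut} traced the idempotent to a Clifford action, and so obtained a bicategory $\CC$, equivalent to $\LG_k$, whose composition stays within finite rank. Our aim is a simpler proof of the theorem behind this equivalence.

We recall the statement, in which $k$ is a noetherian $\mathbb{Q}$-algebra. Put $t_i = \partial_{y_i} V$ and $\lambda_i = \partial_{y_i}(d_X)$ for $1 \le i \le m$. The \emph{cut} $Y \cut X$ is the quotient of $Y \otimes X$ by the ideal $(t_1,\ldots,t_m)$. It has finite rank and carries the odd closed operators
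\begin{equation}\label{eq:introgamma}
\gamma_i = \At_i\,, \qquad \gamma_i^\dagger = - \lambda_i - \frac{1}{2} \sum_j \partial_{y_i} \partial_{y_j}(V) \At_j\,,
\end{equation}
where the $\At_i$ are Atiyah classes. Let $S_m$ be the exterior algebra on $\theta_1,\ldots,\theta_m$, with contraction operators $\theta_i^*$. By \cite[Theorem 4.34, Propositions 4.35 and 4.37]{Cut} there is a natural homotopy equivalence over $k[x,z]$
\begin{equation}\label{eq:intromain}
\Phi: S_m \otimes_k (Y \otimes X) \lto Y \cut X\,, \qquad \gamma_i \Phi \simeq \Phi \theta_i^*\,, \quad \gamma_i^\dagger \Phi \simeq \Phi \theta_i\,.
\end{equation}

Murfet's proof constructs $\Phi$ and its inverse first and then calculates what becomes of $\theta_i$ and $\theta_i^*$. The construction completes $k[y]$, chooses a flat connection, builds from it a deformation retract of the Koszul complex $K$ of the $t_i$, perturbs this retract, and composes with an exponential. The calculation expands a conjugation by the exponential in iterated commutators, and evaluates the perturbation series in terms of Atiyah classes. The later treatment \cite{Ainf} removes the noetherian hypothesis, but keeps this route and the assumption that $k$ is a $\mathbb{Q}$-algebra; see also the thesis \cite{Hit} for an account of the construction.

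We begin with the operators instead. On $K \otimes_{k[y]} (Y \otimes X)$ consider
\begin{equation}\label{eq:introc}
c_i = \theta_i^*\,, \qquad c_i^\dagger = \theta_i - \lambda_i - \frac{1}{2} \sum_j \partial_{y_i} \partial_{y_j}(V)\, \theta_j^*\,.
\end{equation}
Taylor's formula shows that they are closed and satisfy the Clifford relations up to homotopy. The $c_i$ kill the subobject $Y \otimes X$, so applying products of the $c_i^\dagger$ to it gives a Clifford-linear map out of $S_m \otimes_k (Y \otimes X)$. This map is unitriangular, hence invertible. In other words, $K \otimes_{k[y]} (Y \otimes X)$ is a Fock space with vacuum $Y \otimes X$. Its projection to the cut is a homotopy equivalence, and a one-line homotopy shows that the projection carries \eqref{eq:introc} to \eqref{eq:introgamma}. This proves \eqref{eq:intromain}, see Theorem \ref{thm:main}. Nothing is transferred along an inverse map, and for this reason both of Murfet's calculations disappear. If half the Hessian is read as the quadratic Taylor term of $V$, the proof is valid over every commutative ring.

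Several ingredients are borrowed. The use of $K$ as an intermediary, and the fact that the projection is a homotopy equivalence (Lemma \ref{lem:pi}), come from \cite{DM}. Our proof of that lemma is the usual one for the acyclic case of the perturbation lemma, compare \cite{Cra}. The formula for $c_i^\dagger$ occurs in \cite[Remark 4.31]{Cut} as the outcome of the commutator expansion, and similar closed operators were used by Dyckerhoff for the stabilised residue field \cite[Section 5.5]{Dyc}. Triangularity of ordered monomials, and the device of avoiding $\frac12$ by a non-symmetric bilinear form, are classical in the theory of Clifford algebras \cite{Che}. Our contribution is to take \eqref{eq:introc} as the starting point, and to see that the theorem then follows from Proposition \ref{prop:fock} and Lemma \ref{lem:intertwine}.

Section \ref{sec:background} fixes notation and Section \ref{sec:cut} defines the cut. The proof occupies Sections \ref{sec:koszul} and \ref{sec:finite}. In Section \ref{sec:formulas} we recover Murfet's explicit formulas for $\Phi$ and $\Phi^{-1}$, and in Section \ref{sec:bicat} we deduce $\CC \cong \LG_k$.

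\section{Background}\label{sec:background}

From now on $k$ is an arbitrary commutative ring. Tensor products and commutators obey the Koszul sign rule.

\subsection{Landau-Ginzburg models}

A \emph{matrix factorisation} of an element $w$ of a ring is a free $\mathbb{Z}_2$-graded module with an odd operator $d$ such that $d^2 = w$. For a homogeneous linear map $f$ between factorisations of $w$ we put $[d,f] = df - (-1)^{|f|} fd$. We call $f$ \emph{closed} if $[d,f] = 0$, and write $f \simeq g$ if $f - g = [d,h]$ for some $h$. A \emph{morphism} is an even closed map.

The objects of $\LG = \LG_k$ are the potentials of \cite[Section 2.2]{CM}; the definition is also in \cite[Section 3]{Ainf}. Of the conditions defining a potential $V \in k[y_1,\ldots,y_m]$ we need two. With $t_i = \partial_{y_i} V$,
\begin{itemize}
\item the algebra $J_V = k[y]/(t_1,\ldots,t_m)$ is free of finite rank over $k$;
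\item the Koszul complex of $t_1,\ldots,t_m$ is exact except in degree zero.
\end{itemize}
Idempotents split in the homotopy category of all matrix factorisations of $V(y) - W(x)$ over $k[x,y]$, because it is triangulated and has countable direct sums \cite[Proposition 3.2]{BN}. The category $\LG(W,V)$ is the full subcategory of summands of finite rank factorisations. Composition is the tensor product over the intermediate polynomial ring.

\subsection{Taylor coefficients as homotopies}

For each potential $V$ fix a matrix $B = (B_{ij})$ over $k[y]$ such that
\[
V(y+u) = V(y) + \sum_i t_i u_i + \sum_{i,j} B_{ij} u_i u_j + (\text{terms of degree $\ge 3$ in $u$})\,.
\]
An upper triangular $B$ always exists. When $k$ is a $\mathbb{Q}$-algebra we take $B_{ij} = \frac12 \partial_{y_i} \partial_{y_j} V$.

Let $X$ be a finite rank factorisation of $V(y) - W(x)$ with a chosen homogeneous basis, so that $d_X$ is a matrix. Let $\lambda_i = \partial_{y_i}(d_X)$, and for $i \le j$ let $\mu_{ij}$ be the coefficient of $u_i u_j$ in $d_X(x, y+u)$. These are odd $k[x,y]$-linear operators. The terms of degree one and two in the equation $d_X(x,y+u)^2 = V(y+u) - W(x)$ read
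\begin{gather}
[d_X, \lambda_i] = t_i\,, \label{eq:taylor1}\\
\lambda_i^2 - B_{ii} = - [d_X, \mu_{ii}]\,, \qquad [\lambda_i, \lambda_j] - B_{ij} - B_{ji} = - [d_X, \mu_{ij}] \quad (i < j)\,. \label{eq:taylor2}
\end{gather}
If $\phi: X \lto X'$ is a closed homogeneous map of such factorisations, then differentiating $[d,\phi] = 0$ gives
\begin{equation}\label{eq:taylor3}
[\lambda_i, \phi] = - [d, \partial_{y_i}(\phi)]\,.
\end{equation}

\subsection{Clifford algebras}

The algebra $C_m$ has odd generators $\gamma_i, \gamma_i^\dagger$ for $1 \le i \le m$, and relations
\begin{equation}\label{eq:clifford}
[\gamma_i, \gamma_j] = [\gamma_i^\dagger, \gamma_j^\dagger] = 0\,, \qquad \gamma_i^2 = (\gamma_i^\dagger)^2 = 0\,, \qquad [\gamma_i, \gamma_j^\dagger] = \delta_{ij}\,.
\end{equation}
The relations on squares are redundant if $2$ is invertible. On $S_m = \bigwedge(k \theta_1 \oplus \cdots \oplus k \theta_m)$ we let $\gamma_i^\dagger$ act by left multiplication $\theta_i$ and $\gamma_i$ by contraction $\theta_i^*$. This identifies $C_m$ with $\End_k(S_m)$, and $e_m = \prod_i \gamma_i \gamma_i^\dagger$ is the projection onto $k \cdot 1$.

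For $I = \{ i_1 < \cdots < i_p \}$ we write $\theta_I = \theta_{i_1} \cdots \theta_{i_p}$, and similarly for other indexed families. If an element $\nu$ of a $C_m$-module is killed by all $\gamma_i$, then
\begin{equation}\label{eq:vacuum}
\theta_I \longmapsto \gamma_I^\dagger \nu \quad \text{is $C_m$-linear}\,.
\end{equation}
Indeed, the relations \eqref{eq:clifford} move a generator through $\gamma_I^\dagger$ exactly as they move it through $\theta_I$.

\subsection{The Clifford thickening}\label{sec:thickening}

We describe the categories $\CC(W,V)$ of \cite[Sections 2.5 and 3]{Cut}, which are needed only in Section \ref{sec:bicat}. An object is a finite rank factorisation $X$ of $V - W$, together with an integer $n \ge 0$ and a graded algebra homomorphism $\rho$ from $C_n$ to the homotopy classes of closed operators on $X$. We allow $\rho(1)$ to be any idempotent. Put $e_X = \rho(e_n)$. A morphism $X \lto X'$ is a homotopy class of morphisms $\alpha$ with $\alpha = e_{X'} \alpha e_X$. These are the same as the $C_{n'}$-linear maps $S_{n'} \otimes_k S_n^* \otimes_{C_n} X \lto X'$ used in \cite{Cut}, because $S_{n'} = C_{n'} e_{n'}$ and $S_n^* = e_n C_n$. The functor
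\[
\FF: \CC(W,V) \lto \LG(W,V)\,, \qquad \FF(X) = \im(e_X)
\]
is fully faithful by definition, and essentially surjective already on objects with $n = 0$. It is therefore an equivalence.

\section{The cut operation}\label{sec:cut}

\begin{setup}\label{setup}
We are given:
\begin{itemize}
\item potentials $W(x)$, $V(y)$ and $U(z)$, where $y = (y_1,\ldots,y_m)$;
\item a finite rank factorisation $X$ of $V - W$ over $k[x,y]$;
\item a finite rank factorisation $Y$ of $U - V$ over $k[y,z]$.
\end{itemize}
Unless we say otherwise, maps and homotopies are $k[x,z]$-linear.
\end{setup}

Write $M = Y \otimes_{k[y]} X$, with differential $d = d_Y \otimes 1 + 1 \otimes d_X$. Homogeneous bases of $Y$ and $X$ give an identification $M = k[y] \otimes_k Q$, with $Q$ a graded free $k[x,z]$-module of finite rank. The cut is the finite rank factorisation
\[
Y \cut X = M/(t_1,\ldots,t_m)M = J_V \otimes_k Q
\]
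of $U - W$. We denote the quotient map by $q: M \lto Y \cut X$, and the map induced by $\psi \otimes \phi$ by $\psi \cut \phi$. The operators $\lambda_i, \mu_{ij}$ act on $M$ through the factor $X$, and \eqref{eq:taylor1}, \eqref{eq:taylor2} remain true with $d$ in place of $d_X$. In particular $\lambda_i$ is closed on $Y \cut X$.

\begin{lemma}
There are $k$-linear maps $\nabla_i: k[y] \lto J_V$ such that
\begin{equation}\label{eq:nabla}
\nabla_i(t_j a) = \delta_{ij}\, \bar{a} \qquad \text{for all } a \in k[y]\,,
\end{equation}
where $\bar{a}$ is the class of $a$ in $J_V$.
\end{lemma}
\begin{proof}
Choose a $k$-linear section $s: J_V \lto k[y]$, write $a = s(\bar{a}) + \sum_j t_j a_j$, and set $\nabla_i(a) = \bar{a}_i$. This is well defined: by exactness of the Koszul complex in degree one, the coefficients of any relation among the $t_j$ lie in $(t_1,\ldots,t_m)$.
\end{proof}

Fix any maps satisfying \eqref{eq:nabla}, and extend them to $\nabla_i = \nabla_i \otimes 1_Q: M \lto Y \cut X$. The closed map $[d, \nabla_i]$ vanishes on $t_j M$, since $[d,\nabla_i]\, t_j = \delta_{ij} [d,q] = 0$. So it factors through $q$.

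\begin{definition}\label{defn:gamma}
The \emph{Atiyah class} $\At_i$ is the odd closed operator on $Y \cut X$ with $\At_i q = [d, \nabla_i]$. We set
\[
\gamma_i = \At_i\,, \qquad \gamma_i^\dagger = - \lambda_i - \sum_j B_{ij} \At_j\,.
\]
\end{definition}

\begin{remark}
In \cite[Definition 3.8]{Cut} the Atiyah class is the reduction of $[d, \partial_{t_i}]$, where the $\partial_{t_i}$ are $k$-linear operators on the $(t)$-adic completion of $k[y]$ with $[\partial_{t_i}, t_j] = \delta_{ij}$. Restricting $\partial_{t_i}$ to $k[y]$ and reducing modulo $(t)$ gives maps satisfying \eqref{eq:nabla}. For that choice of $\nabla_i$, Definition \ref{defn:gamma} gives exactly Murfet's operators \eqref{eq:introgamma}.
\end{remark}

\section{The equivalence of $\CC$ and $\LG$}

We remain in Setup \ref{setup}. Let $K = S_m \otimes_k k[y]$ be the Koszul complex, with differential $d_K = \sum_i t_i \theta_i^*$. One graded module underlies the two factorisations
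\[
S_m \otimes M = (S_m \otimes_k M,\ d)\,, \qquad K \otimes M = (S_m \otimes_k M,\ D = d + d_K)\,.
\]
By the sign rule, operators coming from $M$ supercommute with $\theta_i$ and $\theta_i^*$. Those which are $k[y]$-linear also supercommute with $d_K$. The inclusion $\iota(v) = 1 \otimes v$ is a morphism from $M$ to both factorisations. Let $\pi: K \otimes M \lto Y \cut X$ be the morphism which is $q$ in $\theta$-degree zero and vanishes in positive $\theta$-degree.

\begin{strat}
We define a $C_m$-action on the middle term of
\[
S_m \otimes M \stackrel{\Gamma}{\lto} K \otimes M \stackrel{\pi}{\lto} Y \cut X\,,
\]
and use it to define a $C_m$-linear isomorphism $\Gamma$. We then check that $\pi$ is a homotopy equivalence and is $C_m$-linear.
\end{strat}

\subsection{The Koszul complex as a Fock space}\label{sec:koszul}

\begin{lemma}\label{lem:c}
The operators
\[
c_i = \theta_i^*\,, \qquad c_i^\dagger = \theta_i - \lambda_i - \sum_j B_{ij} \theta_j^*
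\]
on $K \otimes M$ are closed and satisfy \eqref{eq:clifford} up to homotopy.
\end{lemma}
\begin{proof}
They are closed because $[D, \theta_j^*] = 0$ and $[D, \theta_i] = t_i = [D, \lambda_i]$. The relations involving some $c_i$ hold exactly. For the others, \eqref{eq:taylor2} gives
\begin{align*}
(c_i^\dagger)^2 &= \lambda_i^2 - B_{ii} = - [D, \mu_{ii}]\,,\\
[c_i^\dagger, c_j^\dagger] &= [\lambda_i, \lambda_j] - B_{ij} - B_{ji} = - [D, \mu_{ij}] \qquad (i < j)\,. \qedhere
\end{align*}
\end{proof}

The factorisation $S_m \otimes M$ is a direct sum of shifted copies of $M$, with inclusions $\theta_I \iota$. A map $g$ out of it may therefore be defined by prescribing the maps $g \theta_I \iota$, and $g$ is closed, or null-homotopic, precisely when they all are.

\begin{proposition}\label{prop:fock}
The map $\Gamma: S_m \otimes M \lto K \otimes M$ defined by
\[
\Gamma(\theta_{i_1} \cdots \theta_{i_p} \otimes v) = c_{i_1}^\dagger \cdots c_{i_p}^\dagger (1 \otimes v) \qquad (i_1 < \cdots < i_p)
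\]
is an isomorphism of factorisations, and $c_i \Gamma \simeq \Gamma \theta_i^*$ and $c_i^\dagger \Gamma \simeq \Gamma \theta_i$.
\end{proposition}
\begin{proof}
Each $\Gamma \theta_I \iota = c_I^\dagger \iota$ is closed, so $\Gamma$ is a morphism. Since $c_i^\dagger - \theta_i$ does not raise the $\theta$-degree, $\Gamma - 1$ strictly lowers it. Hence $\Gamma - 1$ is nilpotent and $\Gamma$ is invertible.

By Lemma \ref{lem:c} the homotopy classes of closed maps $M \lto K \otimes M$ form a $C_m$-module, in which $c_i \iota = 0$. Applying \eqref{eq:vacuum} to $\nu = \iota$ gives the two asserted homotopies on every summand $\theta_I \iota$.
\end{proof}

\subsection{The finite model}\label{sec:finite}

Let $(\widetilde{K}, b)$ be the augmented Koszul complex
\[
0 \lto K_m \lto \cdots \lto K_0 \lto J_V \lto 0\,,
\]
with $J_V$ in degree $-1$. It is bounded, exact and consists of free $k$-modules, so over $k$ the cycles have a complement in each degree. Let $h$ vanish on these complements and invert $b$ on the cycles. Then $h$ is $k$-linear, raises the degree by one, and satisfies $[b,h] = 1$ and $h^2 = 0$. We also write $h$ for the operator $h \otimes 1_Q$ on $\widetilde{K} \otimes_{k[y]} M = \widetilde{K} \otimes_k Q$.

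\begin{lemma}\label{lem:pi}
The morphism $\pi$ is a homotopy equivalence. A homotopy inverse is $\sigma_\infty = \sum_{n \ge 0} (-hd)^n h: Y \cut X \lto K \otimes M$.
\end{lemma}
\begin{proof}
The cone of $\pi$ is $\widetilde{K} \otimes_{k[y]} M$, with differential $b + d$. The operator
\[
u = [b + d, h] = 1 + [d,h]
\]
is closed, and it is invertible because $[d,h]$ raises the Koszul degree. Thus $[b + d, h u^{-1}] = 1$, that is, the cone is contractible.

Explicitly, $h^2 = 0$ gives $h u^{-1} = \sum_n (-hd)^n h$. With respect to the summands $K \otimes M$ and $Y \cut X$ of the cone we therefore have
\[
b + d = \begin{pmatrix} D & 0 \\ \pi & -d \end{pmatrix}, \qquad h u^{-1} = \begin{pmatrix} \eta & \sigma_\infty \\ 0 & 0 \end{pmatrix}
\]
for some $\eta$. The equation $[b + d, h u^{-1}] = 1$ yields $D \sigma_\infty = \sigma_\infty d$, $\pi \sigma_\infty = 1$ and $\sigma_\infty \pi = 1 - [D, \eta]$.
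\end{proof}

\begin{lemma}\label{lem:intertwine}
There are homotopies $\pi c_i \simeq \gamma_i \pi$ and $\pi c_i^\dagger \simeq \gamma_i^\dagger \pi$.
\end{lemma}
\begin{proof}
Extend $\nabla_i$ to $K \otimes M$ by zero in positive $\theta$-degree. Then \eqref{eq:nabla} says that $\nabla_i d_K = \pi \theta_i^*$, so
\[
d \nabla_i - \nabla_i D = \At_i \pi - \pi \theta_i^*\,.
\]
This is the first homotopy. The second follows from it, since $\pi \theta_i = 0$ and $\pi$ commutes with $\lambda_i$ and $B_{ij}$.
\end{proof}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, over any commutative ring $k$:
\begin{itemize}
\item[(i)] The operators $\gamma_i, \gamma_i^\dagger$ on $Y \cut X$ satisfy the Clifford relations up to homotopy.
\item[(ii)] The morphism
\[
\Phi = \pi \Gamma: S_m \otimes_k (Y \otimes X) \lto Y \cut X
\]
is a homotopy equivalence over $k[x,z]$, with inverse $\Gamma^{-1} \sigma_\infty$. It satisfies $\Phi \iota = q$ and
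\[
\gamma_i \Phi \simeq \Phi \theta_i^*\,, \qquad \gamma_i^\dagger \Phi \simeq \Phi \theta_i\,.
\]
\item[(iii)] Let $\phi: X \lto X'$ and $\psi: Y \lto Y'$ be closed homogeneous maps, linear over $k[x,y]$ and $k[y,z]$ respectively. Then $\psi \cut \phi$ supercommutes with $\gamma_i, \gamma_i^\dagger$ up to homotopy, and $(\psi \cut \phi) \Phi \simeq \Phi (1 \otimes \psi \otimes \phi)$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (ii) combines Proposition \ref{prop:fock} with Lemmas \ref{lem:pi} and \ref{lem:intertwine}. It implies (i), because $\theta_i^*, \theta_i$ satisfy the relations.

For (iii), the map $f = 1 \otimes \psi \otimes \phi$ is closed for $D$ and satisfies $\pi f = (\psi \cut \phi) \pi$. It supercommutes with $c_i$, and \eqref{eq:taylor3} shows that
\[
[c_i^\dagger, f] = - [\lambda_i, f] = [D,\, 1 \otimes \psi \otimes \partial_{y_i}(\phi)] \simeq 0\,.
\]
The first claim now follows from Lemmas \ref{lem:pi} and \ref{lem:intertwine}. Moreover $f c_I^\dagger \iota \simeq (-1)^{|I||f|} c_I^\dagger f \iota$ for every $I$. This says that $f \Gamma \simeq \Gamma f$, which gives the second claim.
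\end{proof}

Applying (iii) to identity maps shows that, up to homotopy, $\Phi$ and the Clifford action do not depend on the bases or on the $\nabla_i$.

\subsection{Comparison with Murfet's formulas}\label{sec:formulas}

In this subsection $k$ is a $\mathbb{Q}$-algebra, so that $B$ is symmetric. Put $\delta = \sum_i \lambda_i \theta_i^*$.

\begin{proposition}\label{prop:exp}
The map $\exp(-\delta): S_m \otimes M \lto K \otimes M$ is a morphism homotopic to $\Gamma$. Hence $\Phi \simeq \pi \exp(-\delta)$, with homotopy inverse $\exp(\delta) \sigma_\infty$.
\end{proposition}
\begin{proof}
Let $N = \sum_i \theta_i \theta_i^*$ be the operator which multiplies by the $\theta$-degree. From $[N, \delta^n] = -n \delta^n$ we get $\exp(-\delta) N = (N - \delta) \exp(-\delta)$. Symmetry of $B$ gives $N - \delta = \sum_i c_i^\dagger \theta_i^*$, and $\theta_i^*$ commutes with $\delta$. Therefore $G = \exp(-\delta)$ satisfies
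\[
G \iota = \iota\,, \qquad G N = \sum_i c_i^\dagger\, G\, \theta_i^*\,.
\]
By Proposition \ref{prop:fock}, $G = \Gamma$ satisfies the same equations up to homotopy. Composing the second equation with $\theta_I \iota$ and dividing by $|I|$ expresses $G \theta_I \iota$ through the closed operators $c_i^\dagger$ and the maps $G \theta_{I'} \iota$ with $|I'| = |I| - 1$. By induction on $|I|$, the map $\exp(-\delta) \theta_I \iota$ is closed and homotopic to $\Gamma \theta_I \iota$.
\end{proof}

\begin{remark}
Theorem 4.34 of \cite{Cut} writes these maps through the $(t)$-adic completion, as
\[
\Phi = \pi \exp(-\delta)\, \epsilon\,, \qquad \Phi^{-1} = \epsilon^{-1} \exp(\delta)\, \sigma_\infty\,.
\]
Here $\epsilon: M \lto \widehat{M} = \widehat{k[y]} \otimes_k Q$ is the canonical map, and $\sigma_\infty = \sum_n (-Hd)^n \sigma$ is formed from a $k$-linear strong deformation retract $(\sigma, H)$ of the completed Koszul complex onto $J_V$. The first formula agrees with Proposition \ref{prop:exp}, since $\epsilon$ commutes with $\delta$ and $\pi$.

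For the second, any such pair $(\sigma, H)$ is a square-zero contraction $h$ of the augmented complex, and this is all that the proof of Lemma \ref{lem:pi} uses. That lemma and Propositions \ref{prop:fock} and \ref{prop:exp} thus hold verbatim for $\widehat{M}$. So $\pi \exp(-\delta)$ is a homotopy equivalence on $S_m \otimes \widehat{M}$, with inverse $\exp(\delta) \sigma_\infty$. Its composite with $1 \otimes \epsilon$ is homotopic to the equivalence $\Phi$. Hence $1 \otimes \epsilon$ and its summand $\epsilon$ are homotopy equivalences, and the second formula follows.
\end{remark}

\subsection{The equivalence of bicategories}\label{sec:bicat}

We recall from \cite[Section 3]{Cut} how the categories $\CC(W,V)$ fit together, checking on the way that the definitions make sense over $k$.

Suppose that $Y$ and $X$ carry actions of $C_r$ and $C_s$. By Theorem \ref{thm:main}(i) and (iii), these actions and that of Definition \ref{defn:gamma} combine to an action of $C_r \otimes C_m \otimes C_s = C_{r+m+s}$ on $Y \cut X$. This object is the composite in $\CC$, and its idempotent is
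\begin{equation}\label{eq:idem}
e_{Y | X} = (e_Y \cut e_X)\, e_m\,.
\end{equation}
The horizontal composite of $2$-morphisms $\psi, \phi$ is $(\psi \cut \phi) e_m$.

Given a further $1$-morphism $Z$ out of $U$, both $(Z \cut Y) \cut X$ and $Z \cut (Y \cut X)$ equal
\[
Z \otimes_{k[z]} J_U \otimes_{k[z]} Y \otimes_{k[y]} J_V \otimes_{k[y]} X\,.
\]
They also carry the same Clifford operators. To see this, use product bases. The maps $\nabla_i$ for $V$ commute with $d_Z$, which does not involve $y$. The corresponding maps for $U$ commute with $d_X$, which does not involve $z$. Finally $\partial_{z_j}(d_{Y | X}) = \partial_{z_j}(d_Y) \cut 1$. Rebracketing is therefore an associator for $\CC$, and it satisfies the pentagon identity.

The superstructure consists of the shifts $X[1]$, with Clifford action given by the sign rule, and the isomorphisms
\begin{equation}\label{eq:shift}
Y[1] \cut X \cong (Y \cut X)[1] \cong Y \cut X[1]
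\end{equation}
induced by the usual ones for $\otimes$. These are Clifford-linear by Theorem \ref{thm:main}(iii), applied to the odd closed isomorphisms $Y \lto Y[1]$ and $X \lto X[1]$.

\begin{theorem}
For any commutative ring $k$, the functors $\FF$ of Section \ref{sec:thickening} define an equivalence $\CC \lto \LG_k$ of superbicategories without units.
\end{theorem}
\begin{proof}
We take the identity on objects, and we have seen that each $\FF$ is an equivalence of categories. On $S_m \otimes M$ the image of $e_m$ is $\iota(M)$. So by Theorem \ref{thm:main}(ii), $q = \Phi \iota$ identifies $Y \otimes X$ with the image of $e_m$ on $Y \cut X$. Since $q (\psi \otimes \phi) = (\psi \cut \phi) q$, it follows from \eqref{eq:idem} that $q$ induces a natural isomorphism
\[
\FF(Y) \otimes \FF(X) = \im(e_Y \otimes e_X) \lto \im(e_{Y | X}) = \FF(Y \cut X)\,.
\]
These isomorphisms respect the associators: the two resulting maps
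\[
\FF(Z) \otimes \FF(Y) \otimes \FF(X) \lto \FF(Z \cut Y \cut X)
\]
are both induced by the quotient map $Z \otimes Y \otimes X \lto Z \cut Y \cut X$. They respect the superstructure because $\FF(X[1]) = \FF(X)[1]$, and because $q$ carries the shift isomorphisms for $\otimes$ to \eqref{eq:shift}.
\end{proof}

The units and unitors of $\LG_k$ can now be transported to $\CC$ along $\FF$, which makes $\FF$ an equivalence of superbicategories. For a noetherian $\mathbb{Q}$-algebra $k$, a quasi-inverse of $\FF$ gives \cite[Theorem 4.40]{Cut}.

\end{document}
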